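\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mfl}{\textsf{MFL}}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\pa}{\mathsf{par}}
\newcommand{\e}{\epsilon}

\title{The Locality Gap of Mobile Facility Location Is $3+\Theta(1/p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In {\em mobile facility location} (\mfl), facilities are moved within a metric space so as to minimize their total movement cost plus the cost of assigning clients to them. The natural local-search algorithm replaces up to $p$ destinations at a time and then rematches the facilities to the destinations. Ahmadian, Friggstad and Swamy showed that its locality gap is at most $3+O(\sqrt{\log\log p/\log p})$, and at most $499$ when $p=1$.

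We prove that the locality gap is $3+\Theta(1/p)$, even when the facilities have arbitrary weights. This is an exponential improvement in the number of swaps: a $(3+\e)$-approximation needs only $O(1/\e)$ of them, and no smaller order suffices. We also prove that for unweighted \mfl{} the locality gap of single swaps is {\em exactly $5$}, as it is for $k$-median. For single swaps with weights we obtain the bound $47$.
\end{abstract}

\section{Introduction}

Local search is among the simplest methods for facility-location problems. Its quality is measured by the {\em locality gap}, the worst-case ratio between the costs of a local and a global optimum. For $k$-median this quantity is known exactly: Arya et al.~\cite{Arya} showed that it equals $3+2/p$ when $p$ centers may be exchanged at once.

We study the corresponding question for {\em mobile facility location} (\mfl)~\cite{Demaine,FS}. The input is a finite metric space $(V,c)$, a set $\D\subseteq V$ of clients with positive integer demands $d_j$, and a set $\F\subseteq V$ of $k$ facilities, each named by its initial location. Facility $i$ has a weight $w_i\ge0$. A solution $S$ specifies a destination $s_i\in V$ for every facility, and costs
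\[
\mfl(S)=\sum_{i\in\F}w_i\,c(i,s_i)+\sum_{j\in\D}d_j\min_{i\in\F}c(j,s_i).
\]
The problem is {\em unweighted} if all $w_i$ equal $1$. When the demands are very large, movement is negligible and we recover $k$-median.

Ahmadian, Friggstad and Swamy~\cite{AFS} analyzed the algorithm that exchanges up to $p$ destinations and recomputes the cheapest matching of facilities to destinations. Their main theorem bounds its locality gap by $3+O(\sqrt{\log\log p/\log p})$, with or without weights. To guarantee a ratio of $3+\e$, this bound calls for $p=2^{O(\e^{-2}\log(1/\e))}$ swaps, so the running time is doubly exponential in $1/\e$. A separate argument in~\cite{AFS} gives the bound $499$ for $p=1$.

\paragraph{Our results.}
Our main result is that the locality gap is at most $3+O(1/p)$ for every $p\ge1$ and arbitrary weights (Section~\ref{multi}). Local search therefore finds a $(3+\e)$-approximation in time $|V|^{O(1/\e)}$ times a polynomial in the input size. {\em The rate is optimal}, since the gap is at least $3+2/p$ even without weights (Section~\ref{lower}).

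For single swaps we show that the locality gap of unweighted \mfl{} is {\em exactly $5$} (Section~\ref{single}). The same method gives the bound $47$ in the weighted case (Section~\ref{weighted}).

We do not determine the exact gap for $p\ge2$. The constant in our $O(1/p)$ term is large, and it remains open whether the unweighted gap is $3+2/p$ for every $p$.

\paragraph{Our techniques.}
We use the following structure from~\cite{AFS}. Let $s_i$ and $o_i$ be the destinations of facility $i$ in a local and a global optimum. The {\em parent} of $i$ is the facility whose local destination is closest to $o_i$. A destination can be given up cheaply if all children of its facility move to their optimal destinations. It can also be kept occupied, by shifting facilities along a path of child-to-parent arcs.

For single swaps, we price each facility by the cheapest path that allows it to leave. These prices satisfy one inequality per facility, and the prices cancel when the inequalities are added.

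For multiple swaps, the analysis in~\cite{AFS} divides the parent graph by depth, which produces exponentially large moves. We divide it by size, into pieces that need $O(p)$ swaps. Wherever a piece is cut off from the facilities below it, we bring up one facility along a path that starts at a random one of $\Omega(p)$ places. Each place then bears only an $O(1/p)$ share of the cost of this operation.

The difficulty lies in long stretches where every facility has a single child, because giving up a destination there may be arbitrarily expensive. We prove a dichotomy for such a child. Either it can be handled by a separate swap, whose extra movement cost is paid in full by savings on nearby clients, or its parent's destination can be given up at a cost proportional to the local cost of the two solutions.

\paragraph{Related work.}
\mfl{} was introduced by Demaine et al.~\cite{Demaine}. Friggstad and Salavatipour~\cite{FS} gave an $8$-approximation for the unweighted case by LP rounding, and Halper~\cite{Halper} studied local search experimentally. The ratio $3+\e$ of~\cite{AFS} is the best published polynomial-time guarantee that we know of. \mfl{} is a special case of matroid median with facility costs. For matroid median, see the $7.081$-approximation of Krishnaswamy, Li and Sandeep~\cite{KLS}, and the fixed-parameter $(1+2/e+\e)$-approximation of Inamdar~\cite{Inamdar}.

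For $k$-median, other algorithms do better than the swap heuristic. Li and Svensson~\cite{LS} first broke the factor $3$, and later work reached $2+\e$~\cite{CGLSS,Byrka} and, in a recent preprint, $1+2/e+\e$~\cite{OpenAI}. Local search with a modified objective achieves $2.836+\e$~\cite{CGHOS}. These results do not handle movement costs.

The parent graph, the shift operation, and the idea of charging displaced clients to the movement cost of a nearby facility all come from~\cite{AFS}. The reassignment bound of Lemma~\ref{reassign} is that of Gupta and Tangwongsan~\cite{GT}. Treating isolated pairs of local and optimal centers separately is a familiar idea in local search; see, e.g.,~\cite{CKM,FRS}.

\section{The local-search algorithm}

Two solutions are {\em neighbors} if their multisets of destinations differ in at most $p$ entries. The algorithm moves to a cheapest neighbor for as long as this lowers the cost. It finds that neighbor by trying $|V|^{O(p)}$ multisets and solving a minimum-cost matching problem for each. A {\em local optimum} is a solution with no cheaper neighbor. In particular, it matches facilities to its own destinations optimally. We analyze exact local optima, and address polynomial running time in Remark~\ref{time}.

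We allow facilities to share a destination. Our bounds also hold if the destinations must be distinct. Indeed, as long as two facilities share a node, one of them is away from its initial location and can be sent back. This raises no cost and leaves every occupied node occupied, so it turns an improving neighbor into an improving neighbor with distinct destinations.

\section{Analysis leading to a 5-approximation with single swaps}\label{single}

Let $F$ and $C$ be the movement and assignment costs of a local optimum, and let $F^*$ and $C^*$ be those of a global optimum.

\begin{theorem}\label{five}
In unweighted \mfl, every local optimum for single swaps satisfies $F+C\le3F^*+5C^*$.
\end{theorem}

All lemmas in this section hold for arbitrary weights.

\paragraph{Notation and preliminaries.}
Let $S=(s_i)$ be the local optimum and $O=(o_i)$ the global one. We regard the $s_i$ as $k$ distinct {\em slots}, even if some are at the same node. Put $f_i=w_ic(i,s_i)$ and $f_i^*=w_ic(i,o_i)$. Let $c_j$ and $c_j^*$ be the distances from client $j$ to $S$ and to $O$. Let $D(i)$ and $D^*(i)$ be the sets of clients served by facility $i$ in $S$ and in $O$. All ties are broken in a fixed way. We write $d(A)$ for the total demand of a set $A$ of clients.

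The {\em parent} $\pa(i)$ is the facility whose slot is nearest to $o_i$, and $i$ is a {\em child} of $\pa(i)$. A {\em leaf} is a facility without children. Let $H$ be the digraph on $\F$ with arcs $(i,\pa(i))$. Each component of $H$ consists of one cycle, possibly a loop, with in-trees attached. Put
\[
r_i=c(o_i,s_{\pa(i)}),\qquad t_i=c(o_i,s_i),\qquad y_i=f_i+f_i^*-w_ir_i .
\]
The choice of the parent and the triangle inequality give
\begin{equation}\label{basic}
r_i\le t_i,\qquad w_it_i\le f_i+f_i^*,\qquad y_i\ge w_i(t_i-r_i)\ge0,\qquad
r_i\le c_j+c_j^*\quad\text{for }j\in D^*(i).
\end{equation}

Our test moves are built from three operations.
\begin{itemize}
\item Facility $i$ {\em advances} by going to $o_i$. This changes its movement cost by $f_i^*-f_i$.
\item Facility $i$ {\em shifts} by going to the slot $s_{\pa(i)}$. This changes its movement cost by at most $f_i^*+w_ir_i-f_i=2f_i^*-y_i$.
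\item If $u$ is the only child of $v$, the {\em slide for $u$} takes the facility currently in slot $s_v$ to $o_u$. This adds at most $r_u$ times the weight of that facility to the movement cost.
\end{itemize}
A move {\em vacates} a slot if no facility ends in it.

\begin{lemma}\label{reassign}
Suppose that after a move some facility is within distance $r_i+x$ of $o_i$. Then the assignment distance of each $j\in D^*(i)$ increases by at most $2c_j^*+x$. If $s_{\pa(i)}$ is not vacated, this holds with $x=0$.
\end{lemma}

\begin{proof}
The increase is at most $c_j^*+r_i+x-c_j$, and $r_i\le c_j+c_j^*$.
\end{proof}

\subsection{The test swaps and their prices}

Define
\[
L_v=2\sum_{j\in D(v)}d_jc_j^*,\qquad
G_i=\sum_{j\in D^*(i)}d_j(c_j-c_j^*)^+,\qquad
g_i=f_i+f_i^*+G_i=y_i+w_ir_i+G_i .
\]
Then
\begin{equation}\label{totals}
\sum_vL_v=2C^*,\qquad \sum_ig_i\ge F+F^*+C-C^* .
\end{equation}
For a facility $v$ with at most one child, we define a bound $\lambda_v$ on the cost of vacating $s_v$. If $v$ is a leaf, let $\lambda_v=L_v$. If $v$ has the only child $u$, let
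\[
b_v=d\bigl(D(v)\cap D^*(u)\bigr),\qquad
\lambda_v=L_v+b_v\min\{t_u-r_u,\ t_v+r_v\}.
\]
The {\em price} of a facility $i$ is
\[
\pi_i=\min\Bigl\{\lambda_{i_0}+\sum_{\ell<q}(2f^*_{i_\ell}-y_{i_\ell})\Bigr\},
\]
where the minimum is over simple paths $i_0,\dots,i_q=i$ in $H$, with $q\ge0$, such that $i_0$ has at most one child. Such a path exists. To find one, walk backwards from $i$, stepping to a child off the cycle as long as there are two or more children. Note that $\pi_v\le\lambda_v$ whenever $\lambda_v$ is defined. We abbreviate $P_i=\pi_i+2f_i^*$.

\begin{lemma}\label{prices}
For every facility $u$ we have $0\le g_u\le P_u$ and $\pi_{\pa(u)}\le P_u-y_u$.
\end{lemma}

\begin{proof}
Take a path attaining $\pi_u$, and let $a$ be its first node. Let $u$ advance and let the other facilities on the path shift. Only $s_a$ is vacated, so this is a single swap.

A client $j\in D^*(u)\setminus D(a)$ saves at least $(c_j-c_j^*)^+$ per unit of demand. For $j\in D^*(u)\cap D(a)$, the change is at most $c_j^*-c_j\le2c_j^*-(c_j-c_j^*)^+$.

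Now let $j\in D(a)\cap D^*(u')$ with $u'\ne u$. If $\pa(u')\ne a$, Lemma~\ref{reassign} applies with $x=0$. Otherwise $u'$ is the only child of $a$. In this case $u'\ne a$, since a loop at $a$ would force $u=a=u'$. So $s_{u'}$ is still occupied, and we may take $x=t_{u'}-r_{u'}$. We may also take $x=t_a+r_a$, because facility $a$ ends at $o_a$ or at $s_{\pa(a)}$.

Thus the assignment cost changes by at most $\lambda_a-G_u$. Local optimality gives $0\le\pi_u+f_u^*-f_u-G_u$, that is, $g_u\le P_u$. Clearly $g_u\ge0$.

Let $v=\pa(u)$. If the path avoids $v$, extending it by one arc shows that $\pi_v\le\pi_u+2f_u^*-y_u$. Otherwise its part from $v$ to $u$ is closed into a cycle by the arc $(u,v)$. Shifting all facilities of this cycle only permutes their slots, so $\sum_i(2f_i^*-y_i)\ge0$ over the cycle. The part of the path that ends at $v$ then gives the same bound.
\end{proof}

\begin{lemma}\label{slide}
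If $u$ is the only child of $v$, then
\[
G_u\le L_v+w_vr_u,\qquad b_vr_u\le L_v+w_vr_u,\qquad b_vr_u\le L_v+G_u .
\]
\end{lemma}

\begin{proof}
Perform the slide for $u$, which costs at most $w_vr_u$ in movement. By Lemma~\ref{reassign}, each $j\in D(v)\setminus D^*(u)$ loses at most $2c_j^*$. Bounding the clients of $D^*(u)$ as in the previous proof gives the first inequality. For the second, bound the change by $c_j^*-c_j\le2c_j^*-r_u$ for $j\in D(v)\cap D^*(u)$, and by zero for $j\notin D(v)$. The third follows by summing $r_u\le(c_j-c_j^*)+2c_j^*$ over $D(v)\cap D^*(u)$, weighted by demand.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{five}]
We show that every facility $v$ satisfies
\begin{equation}\label{local}
2\pi_v+\sum_{u:\,\pa(u)=v}(g_u-2P_u)\le2L_v .
\end{equation}
For a leaf this is $\pi_v\le\lambda_v$. If $v$ has distinct children $u$ and $u'$, then by Lemma~\ref{prices} the sum is at most $-P_u-P_{u'}\le-2\pi_v$.

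Suppose that $u$ is the only child of $v$, and write $b=b_v$. The weights are $1$, so $\pi_v\le L_v+by_u$ by~\eqref{basic}. If $b\le1$, we obtain~\eqref{local} by adding
\[
g_u\le P_u,\qquad \pi_v\le P_u-y_u,\qquad \pi_v\le L_v+y_u .
\]
Otherwise $b\ge2$, as the demands are integers. Lemma~\ref{slide} gives $g_u\le y_u+2r_u+L_v$ and $(b-1)r_u\le L_v$. Hence
\begin{align*}
g_u&\le\tfrac1bP_u+\bigl(1-\tfrac1b\bigr)(y_u+2r_u+L_v),\\
2\pi_v&\le\bigl(2-\tfrac1b\bigr)(P_u-y_u)+\tfrac1b(L_v+by_u).
\end{align*}
When we add these, the terms in $y_u$ cancel, and we get
\[
2\pi_v+g_u-2P_u\le L_v+\tfrac2b(b-1)r_u\le2L_v .
\]
This proves~\eqref{local}. Every facility has exactly one parent, so summing~\eqref{local} over $v$ cancels the prices and leaves $\sum_ig_i-4F^*\le4C^*$. The theorem follows from~\eqref{totals}.
\end{proof}

\section{Extension to single swaps with weights}\label{weighted}

With weights, the slide for $u$ is expensive when the parent of $u$ is much heavier than $u$. The second term of the minimum in $\lambda_v$ covers this case.

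\begin{theorem}\label{fortyseven}
In weighted \mfl, every local optimum for single swaps satisfies $F+C\le45F^*+47C^*$.
\end{theorem}

\begin{proof}
Put $Y_i=2y_i+4w_ir_i$ and $\hat g_i=g_i+Y_i=3y_i+5w_ir_i+G_i$. We show that
\begin{equation}\label{wlocal}
23\pi_v+\sum_{u:\,\pa(u)=v}(\hat g_u-23P_u)\le23L_v+Y_v
\end{equation}
for every $v$. Summing over $v$ then gives $\sum_ig_i\le46F^*+46C^*$, and~\eqref{totals} completes the proof.

By Lemma~\ref{prices}, $\hat g_u\le5P_u-2y_u$. For a leaf, \eqref{wlocal} is immediate. If $v$ has distinct children $u,u'$, the sum is at most $-18(P_u+P_{u'})$, while $23\pi_v\le\frac{23}2(P_u+P_{u'})$. So let $u$ be the only child of $v$, and write $b=b_v$.

{\em Case 1: $b\le4w_u$.} Here $\pi_v\le L_v+4y_u$, so $23\pi_v\le18(P_u-y_u)+5(L_v+4y_u)$. The left side of~\eqref{wlocal} is therefore at most $5L_v$.

In the remaining cases, $4w_ur_u\le br_u\le L_v+G_u$ by Lemma~\ref{slide}.

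{\em Case 2: $4w_u<b\le\frac{10}9w_v$.} We have $\hat g_u\le\frac95g_u+\frac65y_u+\frac45L_v$. Also, $\pi_v\le L_v+b(t_v+r_v)$ and~\eqref{basic} give $\frac95\pi_v\le\frac95L_v+Y_v$. Using $g_u\le P_u$ and $\frac{106}5\pi_v\le\frac{106}5(P_u-y_u)$, we bound the left side of~\eqref{wlocal} by $\frac{13}5L_v+Y_v$.

{\em Case 3: $b>4w_u$ and $b>\frac{10}9w_v$.} Lemma~\ref{slide} gives $br_u\le L_v+\frac9{10}br_u$. Thus $br_u\le10L_v$ and $G_u\le L_v+w_vr_u\le10L_v$. It follows that $\hat g_u\le3y_u+\frac{45}2L_v$, and we add $23\pi_v\le23(P_u-y_u)$.
\end{proof}

\section{Improved analysis leading to a $(3+O(1/p))$-approximation}\label{multi}

\begin{theorem}\label{main}
There is an absolute constant $\kappa$ such that, for every $p\ge1$, every local optimum for $p$ swaps in weighted \mfl{} costs at most $3+\kappa/p$ times the optimum.
\end{theorem}

Let $K=60$ and $m=\lfloor p/6\rfloor$. Theorem~\ref{fortyseven} covers bounded $p$, so we assume that $m\ge6K$. We also assume that $k\ge2$, since a local optimum is optimal when $k=1$.

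The plan is to open each $o_i$ exactly once, and to vacate each slot to an extent of at most $1+O(1/m)$. This accounts for the coefficient $3$ of $C^*$. Each facility may also take part in additional shifts to an extent of $1+O(1/m)$, which accounts for the coefficient $3$ of $F^*$.

\paragraph{Notation.}
Let $\nu(i)\ne i$ minimize $c(o_i,o_{\nu(i)})$, and let $z_i$ be this distance. Define
\[
N(i)=\{a\in\F: c(s_a,o_i)<z_i/2\}.
\]
By the triangle inequality, the sets $N(i)$ are pairwise disjoint. If $N(i)$ is nonempty, it contains $\pa(i)$. Let $N'(i)$ consist of the $\min\{K,|N(i)|\}$ members of $N(i)$ whose slots are nearest to $o_i$, with $\pa(i)$ taken first.

Let $u$ be an only child, and put $W_u=\max\{w_u,w_{\pa(u)}\}$. We call $u$ {\em tied} if some $a\in N(u)$ satisfies
\begin{equation}\label{tied}
\sum_{j\in D(a)\cap D^*(u)}d_jc_j^*\ge W_ur_u .
\end{equation}
We then fix one such $a$, the {\em partner} of $u$. An only child that is not tied is {\em loose}. A facility that has siblings is neither tied nor loose. The locations $o_u$ of tied facilities will be opened by slides.

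We will declare some facilities to be {\em cut}. Deleting from $H$ all arcs that enter cut facilities leaves weakly connected components, which we call {\em pieces}. A piece either contains a cycle or is an in-tree. In the second case we say that it {\em enters} the parent of its root, which is a cut facility. The {\em block} of a cut facility $v$ is the union of the pieces that enter $v$, except the piece containing $v$ itself. Distinct blocks are disjoint. The {\em size} of a set of facilities is the number of its members that are not tied, plus $K$ times the number of its cut members.

\begin{lemma}\label{pieces}
The cut facilities can be chosen so that no cut facility has a tied child, every piece has size at most $3m$, and every block has size at least $m$.
\end{lemma}

\begin{proof}
Treat each component of $H$ separately. Split one node $v_0$ of its cycle into a lower copy, which keeps the outgoing arc, and an upper copy, which keeps the incoming arcs. The result is a tree rooted at the upper copy.

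Process this tree from the leaves up. When we reach a node, each of its children is the root of a part formed so far. If these parts have total size at least $m$, cut the node and let it start a new part. Otherwise merge it with these parts. The upper copy is not counted in any size.

Every part has size at most $m$. A part rooted at a tied facility has size at most $\max\{m-1,K\}<m$. A tied facility is an only child, so its parent is never cut.

Now identify the two copies of $v_0$. If $v_0$ is cut, this adds $K$ to the size of one part; otherwise it merges at most two parts. So every piece has size at most $2m$, and the pieces entering any cut facility have total size at least $m$.

A block can thus be too small only if it belongs to a cut facility $v$ whose own piece enters $v$. In that case we let $v$ be uncut. This merges its piece and its block into a piece of size at most $3m$. The new piece contains the cycle, and no other block changes.
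\end{proof}

We fix such a choice. A {\em donor} is an uncut facility that is a leaf or has a loose child. The {\em candidates} of a block are its donors, each of {\em mass} $1$, and those of its cut facilities that are not on a cycle of $H$, each of mass $K$.

\begin{claim}\label{mass}
The candidates of every block have total mass at least $m/3$.
\end{claim}

\begin{proof}
Suppose that the block contains $n_1$ cut facilities, $n_2$ leaves of $H$, and $n_3$ donors with a loose child. Its pieces form a forest with $n_1+n_2$ leaves. At most $2(n_1+n_2)$ nodes of this forest are roots or have a sibling in it. Every other node is tied or is the loose child of a donor. Hence $m\le(K+2)n_1+2n_2+n_3\le2(Kn_1+n_2+n_3)$.

At most one cut facility in the block of $v$ lies on a cycle, namely the last cut facility before $v$ on that cycle. So the mass is at least $m/2-K\ge m/3$.
\end{proof}

\paragraph{The test swaps.}
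A random {\em supply path} for a cut facility $v$ is generated as follows. Draw a candidate $a$ from the block of $v$ with probability proportional to its mass, and take the path in $H$ from $a$ to $v$. If $a$ is cut, prepend a random supply path for $a$. The recursion ends because cut candidates are not on cycles. The resulting path starts at a donor.

For a piece $Q$, generate independent supply paths for all its cut facilities. There are at most $3m/K$ of them.

\begin{claim}\label{disjoint}
These paths are simple and pairwise node-disjoint, and each meets $Q$ only in its last node. A given facility can be the start of only one of them, and this happens with probability at most $3/m$.
\end{claim}

\begin{proof}
Consider the path for $v\in Q$. Apart from $v$, its segment from $a$ to $v$ lies in the block of $v$, which avoids $Q$. If $a$ is cut, the earlier nodes are proper descendants of $a$. Since $a$ is cut and not on a cycle, these descendants form a union of pieces and include no node reachable from $a$. In particular they do not include $v$, so they avoid $Q$. Simplicity follows by induction.

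Every node of $H$ has one outgoing arc. So any node of one of these paths determines the end of that path, as the first node of $Q$ reachable from it. This gives disjointness, and shows that we draw from each block at most once. The probability bound follows from Claim~\ref{mass}.
\end{proof}

Let $A_Q$ be the set of facilities in $Q$ that are not tied. Let $Z_Q$ be the set of uncut facilities in $Q$ that have no tied child. The tied members of $Q$ have distinct parents, all in $Q\setminus Z_Q$. Hence $|Z_Q|\le|A_Q|\le3m$.

The move for $Q$ will vacate the slots of $Z_Q$ and of the starting donors. We must keep these vacancies from leaving some client far from every facility. Let $u$ be a loose child of $v$. Call $u$ {\em exposed} in $Q$ if $|N'(u)|=K$ and $N'(u)\setminus\{v\}\subseteq Z_Q$. We give $u$ at most two {\em guards}, both different from $v$. The first is $\pa(\nu(u))$. If $|N'(u)|=K$ and $u$ is not exposed, the second is a fixed member of $N'(u)\setminus(Z_Q\cup\{v\})$.

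The supply paths for $Q$ are {\em safe} if, whenever one of them starts at the parent of a loose child $u$, this child is not exposed and no path starts at a guard of $u$.

\begin{claim}\label{safe}
The supply paths for $Q$ are safe with probability at least $1/2$.
\end{claim}

\begin{proof}
The sets $N'(u)$ are disjoint, so at most $3m/(K-1)$ children are exposed. By Claim~\ref{disjoint}, a path starts at the parent of one of them with probability at most $9/(K-1)$. Given the start of one path, the probability that another path starts at one of the corresponding guards is at most $6/m$, by independence. The total failure probability is at most $\frac9{K-1}+\frac{3m}K\cdot\frac6m<\frac12$.
\end{proof}

The test move for $Q$ draws its supply paths {\em conditioned on being safe}, and then proceeds as follows.
\begin{enumerate}
\item The facilities in $A_Q$ advance, and the tied facilities of $Q$ shift.
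\item On each supply path, all facilities but the last shift.
\item For every tied $u$ whose partner is in $Z_Q$, we perform the slide for $u$.
\end{enumerate}
If the partner of a tied $u$ lies in no set $Z_Q$, the slide for $u$ is a test move by itself.

In steps 1 and 2, the shifting facilities enter distinct slots whose owners have left. The slots vacated by these steps are exactly those of $Z_Q$ and of the starting donors. The parent of a tied $u$ is of neither kind, so its slot is then held by $\pa(u)$ or by $u$. Thus the slide for $u$ is well defined and costs at most $W_ur_u$. Distinct tied facilities have distinct partners, so the move brings in at most $|A_Q|+|Z_Q|\le6m\le p$ destinations. It therefore leads to a neighbor of $S$.

\paragraph{Analysis.}
We say that a move {\em opens} $o_i$ if $i$ advances or the slide for $i$ is performed. A slot is vacated {\em regularly} if it belongs to a member of $Z_Q$ or is vacated by a slide. The test moves have three properties.
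\begin{itemize}
\item[(A)] Each $o_i$ is opened in exactly one move, and each slot is vacated regularly in at most one move.
\item[(B)] A move that vacates $s_v$ regularly opens $o_u$ for every child $u$ of $v$.
\item[(C)] If $a$ is the partner of $u$, a move that vacates $s_a$ regularly opens $o_u$.
\end{itemize}
Property (A) holds by construction. For (B), note that all children of a member of $Z_Q$ are in $A_Q$. Property (C) follows from step 3 if $a\in Z_Q$. If instead $s_a$ is vacated by the slide for a tied $u'$, then $a\in N(u')\cap N(u)$, so $u'=u$.

The next lemma bounds the cost of vacating the slot of a donor. For a loose child $u$ of $v$, let
\[
X_u=4\sum_{j\in D^*(u)\cup D(v)}d_j(c_j+c_j^*)+(4K+2)(f_u+f_u^*+f_v+f_v^*).
\]
Distinct loose children have distinct parents, and so
\begin{equation}\label{sumX}
\sum_{u\text{ loose}}X_u\le(8K+4)(F+C+F^*+C^*).
\end{equation}

\begin{lemma}\label{donor}
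Suppose that a supply path in the move for $Q$ starts at a donor $v$ with a loose child $u$. Let $x\ge0$ be the least number such that, after the move, some facility is within distance $r_u+x$ of $o_u$. Then $x\cdot d(D^*(u))\le X_u$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{three}
x\le2\min\{z_u,t_v,t_u\}.
\end{equation}
No path starts at the guard $\pa(\nu(u))$. By (B), either its slot stays occupied or $o_{\nu(u)}$ is opened. Since $r_{\nu(u)}\le z_u+r_u$, both locations are within $2z_u+r_u$ of $o_u$. So $x\le2z_u$.

Facility $v$ ends at $s_{\pa(v)}$ or, after a slide, at $o_v$. Both are within $2t_v$ of $s_v$, so $x\le2t_v$.

Facility $u$ lies in the piece of $v$, hence outside $Q$. It is on no supply path, because $v$ starts one. So it stays at $s_u$, unless it is moved by the slide for a tied child $u'$ of $u$. In that case $2r_{u'}<z_{u'}\le c(o_{u'},o_u)\le r_{u'}+t_u$, so it moves by less than $t_u$. This proves~\eqref{three}.

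Let $\Gamma$ be the set of clients in $D^*(u)$ that are served in $S$ by a member of $N'(u)$. Consider $j\in D^*(u)\setminus\Gamma$, served in $S$ by $a$, and note that $c(o_u,s_a)\le c_j+c_j^*$. If $a\notin N(u)$, then $x\le2z_u\le4(c_j+c_j^*)$. If $a\in N(u)\setminus N'(u)$, then $|N'(u)|=K$, and by safety $u$ has a second guard. This guard is not in $Z_Q$ and starts no path. It is not the parent of a tied facility either, since the sets $N(\cdot)$ are disjoint. Its slot thus stays occupied, and is no farther from $o_u$ than $s_a$ is. In both cases,
\begin{equation}\label{outside}
x\le4(c_j+c_j^*)\qquad\text{for }j\in D^*(u)\setminus\Gamma .
\end{equation}
If $N(u)$ is empty, so is $\Gamma$, and we are done.

Otherwise $v\in N'(u)$. As $u$ is loose, \eqref{tied} fails for each member of $N'(u)$. This implies $W_ur_u>0$ and $\sum_{j\in\Gamma}d_jc_j^*\le KW_ur_u$. Let $E=D(v)\setminus D^*(u)$, so that $D(v)\subseteq\Gamma\cup E$.

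To bound $d(\Gamma)$, apply the slide for $u$ alone to $S$. Send the clients of $\Gamma\cup E$ to $o_u$. A client of $\Gamma$ sees a change of $c_j^*-c_j\le2c_j^*-r_u$, and a client of $E$ loses at most $r_u$. By local optimality,
\begin{equation}\label{divide}
0\le(2K+1)W_ur_u-d(\Gamma)r_u+d(E)r_u .
\end{equation}
Hence $d(\Gamma)\le(2K+1)W_u+d(E)$.

By~\eqref{basic} and~\eqref{three}, $xW_u\le2(f_u+f_u^*+f_v+f_v^*)$. For $j\in E$, the triangle inequality gives $z_u\le r_u+c_j+c_j^*$. Since $r_u<z_u/2$, this yields $x\le2z_u\le4(c_j+c_j^*)$. Therefore
\[
x\cdot d(\Gamma)\le(4K+2)(f_u+f_u^*+f_v+f_v^*)+4\sum_{j\in E}d_j(c_j+c_j^*).
\]
Together with~\eqref{outside}, this proves the lemma.
\end{proof}

\begin{lemma}\label{usage}
Over all test moves, a given facility starts at most $12/m$ supply paths in expectation, and it shifts in step 2 at most $1+12K/m$ times in expectation.
\end{lemma}

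\begin{proof}
First ignore the conditioning. For a cut facility $v$, let $\rho_v$ be the expected number of times that it is drawn as a candidate, and let $\rho=\max_v\rho_v$. The expected number of draws from the block of $v$ is $1+\rho_v$, where the $1$ comes from the piece containing $v$. Each facility lies in at most one block. So Claim~\ref{mass} gives $\rho\le\frac{3K}m(1+\rho)$, and hence $\rho\le6K/m\le1$. A donor is thus drawn at most $6/m$ times in expectation.

By Claim~\ref{safe}, conditioning at most doubles the expected number of times that any candidate is drawn. Finally, a facility shifts in step 2 only when we draw from the block that contains it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
No test move lowers the cost. We add up the expected cost changes of all test moves. Let $R=\sum_{u\text{ tied}}W_ur_u$.

{\em Movement costs.} In step 1, every facility that is not tied advances once, and every tied facility shifts once. This contributes at most $F^*-F+R$. The slides contribute at most $R$. A shift of $i$ costs at most $2f_i^*$, so step 2 contributes at most $2(1+12K/m)F^*$ by Lemma~\ref{usage}.

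{\em Assignment costs.} Consider a move and a client $j\in D(a)\cap D^*(i)$. If $o_i$ is opened, we send $j$ there. By (A), this contributes $C^*-C$ in total. If $o_i$ is not opened and $s_a$ is not vacated, then $j$ stays where it is.

Otherwise we apply Lemma~\ref{reassign}. By (B), we can take $x=0$ unless $i$ is the loose child of a donor that starts a supply path. By Lemmas~\ref{donor} and~\ref{usage}, the terms $x$ contribute at most $\frac{12}m\sum_uX_u$.

The term $2d_jc_j^*$ arises at most $12/m$ times in expectation because $a$ starts a path. It arises at most once because $s_a$ is vacated regularly. By (C), the latter does not happen if $a$ is the partner of $i$, and by~\eqref{tied} these omissions save at least $2R$. So the terms $2d_jc_j^*$ contribute at most $2(1+12/m)C^*-2R$.

The terms in $R$ cancel. Using~\eqref{sumX}, we obtain
\[
F+C\le\Bigl(3+\frac{24K}m\Bigr)(F^*+C^*)+\frac{12(8K+4)}m\,(F+C+F^*+C^*).
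\]
By Theorem~\ref{fortyseven}, the last factor is at most $48(F^*+C^*)$. Since $m=\lfloor p/6\rfloor$, the theorem follows.
\end{proof}

\begin{remark}\label{time}
For polynomial running time, keep the matching optimal and stop when no neighbor saves more than $\eta=\frac\e k\,\mfl(S)$. Each inequality obtained from a swap then weakens by $\eta$. Our proofs combine $O(k)$ such inequalities with bounded multipliers, except that we divide~\eqref{divide} by $r_u$.

To handle that step, replace the right side of~\eqref{tied} by $W_ur_u-\eta$, which loses $2\eta$ per tied facility. A loose $u$ with $N(u)\ne\emptyset$ now has $\eta<W_ur_u$, so~\eqref{divide} holds with $2K+2$ in place of $2K+1$. This changes only the constant $\kappa$. The remaining loss in each of the three theorems is $O(k\eta)$, that is, a factor of $1+O(\e)$.
\end{remark}

\section{A matching lower bound on the locality gap}\label{lower}

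It was noted in~\cite{AFS} that the $k$-median lower bound of Arya et al.~\cite{Arya} carries over to \mfl. For completeness we give a direct example in the same spirit, in which every node is a permitted destination. It shows that Theorem~\ref{five} is tight, and that Theorem~\ref{main} is tight up to the value of $\kappa$.

\begin{theorem}
For every $p\ge1$, the locality gap of unweighted \mfl{} with $p$ swaps is at least $3+2/p$.
\end{theorem}

\begin{proof}
Take positive integers $n$, $M$ and $h>p$, and put $q=pn+h$ and $B=2(h-p)M$. The instance has $n+1$ components, each a graph with unit-length edges.
\begin{itemize}
\item There are $n$ stars. Each has a center and $p+1$ tips, and each tip is a client of demand $B$.
\item The last component has $q$ {\em depots} and $h$ {\em hubs}. For each depot and each hub, there is a client of demand $M$ adjacent to exactly these two nodes.
\end{itemize}
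One facility starts at each center and at each depot, so $k=n+q$. Let $S$ be the solution in which nothing moves. Its cost is $n(p+1)B+qhM$. Within a component we use shortest-path distances. Nodes in different components are at distance $\Delta=4+\mfl(S)/M$, which does not depend on $M$.

We show that no neighbor of $S$ has a smaller assignment cost, so that $S$ is a local optimum. A neighbor that empties a component is worse than $S$. So suppose that the stars hold $1+e_1,\dots,1+e_n$ facilities, with all $e_\ell\ge0$, and put $e=\sum_\ell e_\ell$.

If the center of star $\ell$ is occupied, the star costs at least $(p+1-e_\ell)B$. Otherwise $t\le\min\{p,1+e_\ell\}$ of its tips are occupied, and it costs $2(p+1-t)B\ge(p+1-e_\ell)B$. The stars thus save at most $eB$ in total.

In the last component, suppose that $x$ depots are unoccupied and $x'$ other nodes are occupied. Then $x'\le p$ and $x\ge x'+e$. Only the occupied clients gain, and they save at most $x'M$. At least $h-p$ hubs are unoccupied and have no occupied client next to them. A client between such a hub and an unoccupied depot is at distance at least $2$ from every facility. This distance is at least $3$ if the depot also has no occupied client next to it, which holds for at least $x-x'\ge e$ of the unoccupied depots. So the cost of this component rises by at least
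\[
M\bigl((h-p)(x+e)-x'\bigr)\ge M\bigl((h-p)(x'+2e)-x'\bigr)\ge eB .
\]
Hence $S$ is a local optimum.

There are exactly $n(p+1)+h=k$ tips and hubs. Moving the facilities to them costs at most $qhM+k\Delta$ in total. As $M\to\infty$, the ratio of $\mfl(S)$ to this bound tends to
\[
1+\frac{2(h-p)(p+1)n}{(pn+h)h}.
\]
Letting $n\to\infty$ and then $h\to\infty$ gives $3+2/p$.
\end{proof}

\end{document}
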